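\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\RG}{\mathbf R\Gamma}
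\newcommand{\RA}{R^A_\infty}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Finiteness of centers of perfectoid purity]{A short proof of the finiteness of centers of perfectoid purity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Perfectoid purity, compatible ideals, log canonical centers, splitting prime}
\subjclass[2020]{14G45, 14B05, 13A35}

\begin{abstract}
Fayolle proved that a perfectoid pure complete local ring has finitely many uniformly perfectoid compatible ideals. We deduce this from two formal rules for the perfectoidization of an ideal and Nakayama's lemma. We also give short proofs of the accompanying theorems on log canonical centers, normality, and the splitting prime.
\end{abstract}
\maketitle

\section{Introduction}

An ideal $\fa$ in a reduced $F$-finite ring $R$ of characteristic $p>0$ is uniformly compatible if every $R$-linear map $R^{1/p^e}\to R$ carries $\fa^{1/p^e}$ into $\fa$. The notion grew out of the compatibly split subvarieties of \cite{MR85}, and the prime ideals with this property, the centers of $F$-purity, behave like log canonical centers \cite{Sch10}. An $F$-pure local ring has only finitely many of them \cite{Sha07,EH08}. Building on \cite{BMP24}, Fayolle \cite{Fay25} carried this theory over to mixed characteristic. Our purpose is to give simpler proofs of the main results of that paper.

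Let $(R,\m,k)$ be a complete Noetherian local ring with $k$ of characteristic $p>0$. Fix a Cohen ring $C_k\to R$ and an embedding $C_k\to W(k^{1/p^\infty})$. Given a finite map of $C_k$-algebras $A=C_k[[x_1,\dots,x_n]]\to R$, put
\[
A_\infty=\bigl(A\widehat\otimes_{C_k}W(k^{1/p^\infty})\bigr)\bigl[p^{1/p^\infty},x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}\bigr]^{\wedge p},
\qquad \RA=(R\otimes_AA_\infty)_{\perfd}.
\]
Thus $\RA$ is the initial perfectoid $R\otimes_AA_\infty$-algebra \cite[Corollary 8.14, Theorem 10.11]{BS22}. The ring $R$ is \emph{perfectoid pure} if $R\to\RA$ is pure, a condition independent of $A$ \cite[Lemma 4.23]{BMP24}. An ideal $\fa\subset R$ is \emph{uniformly perfectoid compatible} if
\[
\phi\bigl((\fa\RA)_{\perfd}\bigr)\subset\fa\quad\text{for every $A$ and every }\phi\in\Hom_R(\RA,R).
\]
When $R$ is perfectoid pure, the primes with this property are its \emph{centers of perfectoid purity}. The four theorems below are those of \cite{Fay25}, with the same lettering. In all of them $R$ is as above.

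\begin{thmA}[Corollary \ref{cor:A}]
If $R$ is perfectoid pure, then its uniformly perfectoid compatible ideals form a finite set.
\end{thmA}

The proof in \cite{Fay25} treats sums of perfectoid ideals by sheafifying in the arc topology. To pass to minimal primes it first proves that compatibility is independent of $A$, and to see that compatible ideals are radical it uses the reducedness of perfectoid injective rings. Finiteness itself is then quoted from a theorem of Enescu and Hochster on families of radical ideals in an excellent local ring \cite[Corollary 3.2]{EH08}. Related finiteness statements follow from multiplicity bounds \cite{ST10,DT21}.

Our proof takes about a page and works with one map $\phi$ on one perfectoid algebra. The operator $T(\fa)=\phi((\fa\RA)_{\perfd})$ satisfies
\[
T(\fa+\fb)=T(\fa)+T(\fb),\qquad \fa\fb\subset\sqrt{\fc}\ \Longrightarrow\ \fa\,T(\fb)\subset T(\fc),
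\]
and these two rules give all the closure properties at once. Finiteness is then a count: the number of compatible primes of dimension $d$ is at most the number of generators of the intersection of those of smaller dimension. We do not change $A$, invoke excellence, or quote a finiteness theorem. The idea of relying on the closure properties alone comes from \cite{EH08}. The count is close in spirit to Sharp's exclusion of infinite direct sums in an Artinian Frobenius module \cite[Section 3]{Sha07}; see also \cite{Tav11}.

The next two results produce compatible ideals. We call an ideal \emph{nontrivial} if it is neither $0$ nor $R$.

\begin{thmB}[Theorem \ref{thm:B}]
Suppose that $R$ is normal and quasi-Gorenstein. Then the multiplier ideal of $R$ and the ideal of each log canonical center are uniformly perfectoid compatible. In particular, the latter are centers of perfectoid purity when $R$ is perfectoid pure. If no nontrivial ideal is uniformly perfectoid compatible, then $R$ is klt.
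\end{thmB}

\begin{thmC}[Corollary \ref{cor:C}]
The conductor of $R$ is nonzero and uniformly perfectoid compatible. If no nontrivial ideal is uniformly perfectoid compatible, then $R$ is normal.
\end{thmC}

We derive both from one factorization through the cohomology of a blowup, Proposition \ref{prop:blowup}. Factorizations of this kind appear in \cite{Bha18}, \cite[Section 5]{MS18}, and \cite[Lemma 5.3]{BMP24}, and the last of these is the input for Theorem B in \cite{Fay25}. We prove the one we need directly, from a \v Cech complex of monomials. Combining a factorization with duality goes back to Kov\'acs \cite{Kov00}, and the cyclic cover we use is taken from \cite{Fay25}. Since we apply duality at one valuation at a time, no $S_2$-ifications or conditions on exceptional loci are needed. For comparisons between perfectoid purity and log canonicity of general pairs, see \cite{CFM26}.

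The last theorem concerns Fayolle's splitting prime $\beta(R)$, recalled in Definition \ref{def:beta}.

\begin{thmD}[Theorem \ref{thm:D}]
Suppose that $k$ is perfect. Then $R$ is perfectoid pure exactly when $\beta(R)$ is a proper ideal. When this holds, $\beta(R)$ is prime, it is the largest center of perfectoid purity, and $R/\beta(R)$ is normal.
\end{thmD}

The ideal $\beta(R)$ is an intersection of ideals that are compatible with different maps. Its compatibility with all maps therefore needs an argument, which is not spelled out in \cite{Fay25}. We supply one in Section \ref{sec:beta}. No result of \cite{Fay25} is used in our proofs.

\section{Definitions and finiteness}

\begin{notation}
Throughout, $(R,\m,k)$ is a Noetherian local ring of residue characteristic $p>0$, the letter $q$ denotes a power of $p$, and $(-)^{\wedge p}$ is classical $p$-adic completion. Perfectoid rings are those of \cite[Definition 3.5]{BMS18}. For a perfectoid $R$-algebra $B$ and an ideal $\fa\subset R$, we write $\fa_B=(\fa B)_{\perfd}$.
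\end{notation}

\subsection{Generalities}
We use three basic facts about perfectoid rings. The first may be taken as the definition of $\fa_B$.
\begin{enumerate}[label=(P\arabic*)]
\item The ring $B/\fa_B$ is perfectoid, $\fa B\subset\fa_B$, and a map from $B$ to a perfectoid ring that kills $\fa$ also kills $\fa_B$ \cite[Corollary 7.3, Theorem 7.4]{BS22}.
\item If $C\leftarrow B\to C'$ are maps of perfectoid rings, then $(C\otimes_BC')^{\wedge p}$ is perfectoid \cite[Proposition 2.1.11]{CS24}.
\item A perfectoid ring embeds in a product of perfectoid valuation rings \cite[Remark 8.9, Proposition 8.10]{BS22}. In particular, it is reduced.
\end{enumerate}
If $R$ is complete and $E$ is the injective hull of $k$, then $\Hom_R(M,R)=\Hom_R(E\otimes_RM,E)$ for every $R$-module $M$. This gives the following form of Matlis duality.
\begin{enumerate}
\item[(M)] If $R$ is complete and $M\to M'$ is injective after tensoring with $E$, then every map $M\to R$ extends to $M'$. In particular, a pure map $R\to M'$ splits.
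\end{enumerate}

\subsection{Compatible ideals}

\begin{definition}
A \emph{pair} $(B,\phi)$ consists of a perfectoid $R$-algebra $B$ and an $R$-linear map $\phi\colon B\to R$. For an ideal $\fa\subset R$, put
\[
T_\phi(\fa)=\phi(\fa_B).
\]
The operator $T_\phi$ preserves inclusions. We call $\fa$ \emph{$\phi$-compatible} if $T_\phi(\fa)\subset\fa$, and \emph{universally compatible} if this holds for every pair. A universally compatible ideal is in particular uniformly perfectoid compatible.
\end{definition}

\begin{lemma}[{cf.\ \cite[Section 2.1]{Fay25}, \cite[Sections 2 and 4]{IN26}}]\label{lem:rules}
Let $(B,\phi)$ be a pair and let $\fa,\fb,\fc$ be ideals of $R$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $J\supset\fa B$ is an ideal of $B$ with $(B/J)^{\wedge p}$ perfectoid, then $T_\phi(\fa)\subset\phi(J)$.
\item $T_\phi(\fa+\fb)=T_\phi(\fa)+T_\phi(\fb)$.
\item If $\fa\fb\subset\sqrt\fc$, then $\fa\,T_\phi(\fb)\subset T_\phi(\fc)$.
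\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (P1), $\fa_B\subset J+p^nB$ for all $n$. Hence $T_\phi(\fa)\subset\bigcap_n(\phi(J)+p^nR)$, which is $\phi(J)$ by Krull's intersection theorem.

(b) By (P2), the $p$-completion of $B/(\fa_B+\fb_B)=B/\fa_B\otimes_BB/\fb_B$ is perfectoid. So (a) gives one inclusion, and the other is clear.

(c) Consider a map from $B/\fc_B$ to a perfectoid domain. It kills $\fa\fb$, so it kills $\fa$ or $\fb$, and in the second case it kills $\fb_B$ by (P1). Either way it kills $\fa\cdot\fb_B$. Thus $\fa\cdot\fb_B\subset\fc_B$ by (P3). Now apply $\phi$.
\end{proof}

\begin{corollary}\label{cor:closure}
Finite sums, intersections, and minimal primes of $\phi$-compatible ideals are $\phi$-compatible. If $\phi$ is surjective, then every $\phi$-compatible ideal is radical.
\end{corollary}

\begin{proof}
Sums are handled by (b), and intersections by monotonicity of $T_\phi$. Let $\fc$ be $\phi$-compatible. If $\p$ is a minimal prime of $\fc$, choose $r\notin\p$ with $r\p\subset\sqrt\fc$. Then $rT_\phi(\p)\subset\fc\subset\p$ by (c), so $T_\phi(\p)\subset\p$. If $T_\phi(R)=R$, then (c) with $\fa=\sqrt\fc$ and $\fb=R$ gives $\sqrt\fc\subset\fc$.
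\end{proof}

\subsection{Finiteness}

\begin{theorem}\label{thm:finite}
If $(B,\phi)$ is a pair with $\phi$ surjective, then $R$ has finitely many $\phi$-compatible ideals.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:closure}, every compatible ideal is an intersection of compatible primes. So it suffices to show, by induction on $d$, that there are finitely many compatible primes $\p$ with $\dim R/\p=d$.

Let $\fb$ be the intersection of the finitely many compatible primes of dimension less than $d$, with $\fb=R$ if there are none. Let $\p_1,\dots,\p_N$ be distinct compatible primes of dimension $d$, and put
\[
\fb_i=\fb\cap\bigcap_{j\ne i}\p_j.
\]
None of the primes in this finite intersection lies in $\p_i$, so $\fb_i\not\subset\p_i$. The compatible ideal $\fb_i+\p_i$ is therefore an intersection of compatible primes of dimension less than $d$, and so it contains $\fb$. Thus $\fb_i$ maps onto the nonzero module $M_i=(\fb+\p_i)/\p_i$, and it maps to zero in $M_j$ for $j\neq i$. It follows that
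\[
\fb\longrightarrow M_1\oplus\dots\oplus M_N
\]
is surjective. Each $M_i/\m M_i$ is nonzero by Nakayama's lemma, so $N\le\dim_k\fb/\m\fb$.
\end{proof}

\begin{corollary}\label{cor:A}
Theorem A holds.
\end{corollary}

\begin{proof}
By (M), the pure map $R\to\RA$ has a splitting $\phi$. Every uniformly perfectoid compatible ideal is $\phi$-compatible, so Theorem \ref{thm:finite} applies.
\end{proof}

\section{Roots and blowups}

In this section, we prepare for the remaining theorems. \emph{From now on $R$ is complete.} We say that a perfectoid ring \emph{has roots} if each element $f$ admits a compatible system of $p$-power roots, and we write $f^{1/q}$ for a fixed choice of such a system. We need four more standard facts, in which $B$ is a perfectoid ring.
\begin{enumerate}[label=(P\arabic*),start=4]
\item (Andr\'e's lemma.) There is a perfectoid $B$-algebra $C$ with roots such that $B/p^n\to C/p^n$ is faithfully flat for all $n$ \cite{And18}, \cite[Theorem 7.14]{BS22}.
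\item If $B$ has roots and $f_1,\dots,f_r\in B$, then $\bigl(B/(f_1^{1/p^\infty},\dots,f_r^{1/p^\infty})\bigr)^{\wedge p}$ is perfectoid \cite[Proposition 2.1.11]{CS24}.
\item Write $B=W(B^\flat)/\xi$. If $D$ is a perfect $B^\flat$-algebra, then $\xi$ is a nonzerodivisor in $W(D)$, and $W(D)/\xi$ is perfectoid \cite[Section 2.1, especially Proposition 2.1.9]{CS24}.
\item If $D\leftarrow P\to D'$ are maps of perfect $\mathbb F_p$-algebras, then $\operatorname{Tor}_i^P(D,D')=0$ for $i>0$ \cite[Lemma 3.16]{BS17}.
\end{enumerate}
Fact (P5) is usually stated for $D$ complete with respect to the image of $\xi$, and the general case is the same. Indeed, $D$ is reduced, so its completion $\widehat D$ is also its derived completion. The cones of $\xi$ on $W(D)$ and $W(\widehat D)$ then agree modulo $p$, and both are derived $p$-complete, so they agree.

\begin{lemma}[{cf.\ \cite[Section 2.3]{Fay25}}]\label{lem:roots}
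Let $\fa\subset R$ be an ideal. Each of the following conditions implies that $\fa$ is universally compatible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\fa$ is $\phi$-compatible for every pair $(B,\phi)$ in which $B$ has roots.
\item $\phi(f^{1/q})\in\fa$ for every such pair, every nonzero $f\in\fa$, and every $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(B,\phi)$ be any pair and take $B\to C$ as in (P4). The $B$-module $E\otimes_RB$ is the union of its $p^n$-torsion submodules, so it injects into its base change $E\otimes_RC$. By (M), $\phi$ extends to some $\psi\colon C\to R$. Since $\fa_B$ maps into $\fa_C$, we get $T_\phi(\fa)\subset T_\psi(\fa)\subset\fa$.

(b) Let $B$ have roots, and let $J\subset B$ be generated by the roots $f_i^{1/q}$ of nonzero generators $f_i$ of $\fa$. The hypothesis, applied to the maps $\phi(b\,\cdot\,)$ for $b\in B$, gives $\phi(J)\subset\fa$. So (a) holds, by (P5)'s predecessor (P5$'$) below.
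\end{proof}

\noindent Here (P5$'$) refers to the statement on quotients by systems of roots in the list above, combined with Lemma \ref{lem:rules}(a): the ring $(B/J)^{\wedge p}$ is perfectoid, so $T_\phi(\fa)\subset\phi(J)$. To keep the references unambiguous, we refer to the four facts by name from here on: \emph{Andr\'e's lemma}, \emph{quotients by roots}, \emph{untilting} (the statement about $W(D)/\xi$, to which the remark on completeness applies), and \emph{Tor-independence}.

\begin{proposition}[{cf.\ \cite{Bha18}, \cite[Section 5]{MS18}, \cite[Lemma 5.3]{BMP24}}]\label{prop:blowup}
Let $S$ be a Noetherian ring, $Y$ the blowup of an ideal $I=(f_1,\dots,f_r)\subset S$ with $r\geq1$, and $B$ a perfectoid $S$-algebra with roots. For every $z\in\sqrt{IB}$, the map $S\to B$, $s\mapsto zs$, factors in $D(S)$ through the natural map $S\to\RG(Y,\cO_Y)$.
\end{proposition}

\begin{proof}
For $\sigma\subset\{1,\dots,r\}$, let $P_\sigma$ be the perfect $\mathbb F_p$-algebra with basis the monomials
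\[
x^\alpha,\qquad\alpha\in\mathbb Z[1/p]^r,\quad \textstyle\sum_j\alpha_j\ge0,\quad\alpha_j\ge0\text{ for }j\notin\sigma.
\]
The \v Cech complex $0\to P_\emptyset\to\bigoplus_{|\sigma|=1}P_\sigma\to\bigoplus_{|\sigma|=2}P_\sigma\to\cdots$ is exact. Indeed, a monomial $x^\alpha$ with $\sum_j\alpha_j\geq 0$ occurs for exactly those $\sigma$ that contain the proper subset $\{j\mid\alpha_j<0\}$. So the part of degree $\alpha$ is, up to shift, a nonempty tensor product of copies of $\mathbb F_p\xrightarrow{\sim}\mathbb F_p$.

Map $P_\emptyset\to B^\flat$ by $x_j\mapsto(f_j,f_j^{1/p},\dots)$, and put
\[
D_\sigma=B^\flat\otimes_{P_\emptyset}P_\sigma,\qquad B_\sigma=W(D_\sigma)/\xi.
\]
The \v Cech complex of the $D_\sigma$ is exact by Tor-independence. So is that of the $W(D_\sigma)$, since its terms are $p$-complete and $p$-torsion free and it is exact modulo $p$. By untilting, $\xi$ is injective on each term and the $B_\sigma$ are perfectoid. We obtain an exact complex
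\begin{equation}\label{eq:cech}
0\to B\to\bigoplus_{|\sigma|=1}B_\sigma\to\bigoplus_{|\sigma|=2}B_\sigma\to\cdots.
\end{equation}

Let $\sigma\neq\emptyset$ and $f_\sigma=\prod_{i\in\sigma}f_i$. Let $Q_\sigma=S[x_j/x_i\mid i\in\sigma,\ 1\le j\le r]$ be the corresponding chart of $\mathbb P^{r-1}_S$. Its image in $S[1/f_\sigma]$ under $x_j/x_i\mapsto f_j/f_i$ is the corresponding chart $S_\sigma$ of $Y$. Sending monomials to their Teichm\"uller lifts defines an $S$-algebra map $\rho_\sigma\colon Q_\sigma\to B_\sigma$, and $f_i\,\rho_\sigma(x_j/x_i)=f_j$. Consequently, if $h\in\ker(Q_\sigma\to S_\sigma)$, then $\rho_\sigma(h)$ is killed by a power of $f_\sigma$. The same relations show that $f_\sigma B_\sigma=I^{|\sigma|}B_\sigma$, and this ideal contains a power of $z$. Since $B_\sigma$ is reduced, $z\rho_\sigma(h)=0$.

So the maps $z\rho_\sigma$ descend to $S$-linear maps $S_\sigma\to B_\sigma$. They form a map of \v Cech complexes, which by \eqref{eq:cech} is a morphism $\RG(Y,\cO_Y)\to B$ sending $1$ to $z$.
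\end{proof}

\section{Log canonical centers}

In this section, we deduce Theorem B from one inequality. Assume that $R$ is normal and quasi-Gorenstein, with fraction field $K$. Shift a dualizing complex $\omega^\bullet$ so that its lowest cohomology $\omega_R$ lies in degree $0$, and fix an identification $\omega_R=R$. This gives a map $R\to\omega^\bullet$ that is generically an isomorphism.

\begin{definition}
A \emph{divisorial valuation} is a discrete valuation $v\colon K^\times\twoheadrightarrow\mathbb Z$ whose ring $V$ is a localization of a finitely generated $R$-subalgebra of $K$. These correspond to the prime divisors on normal proper birational models of $\Spec R$. The \emph{center} of $v$ is the nonzero prime $\{r\in R\mid v(r)>0\}$.

Let $\pi\colon Y\to\Spec R$ be proper and birational, with $Y$ integral, and let $y\in Y$ have local ring $V$. The stalk $(\pi^!\omega^\bullet)_y$ is a dualizing complex for $V$ with generic fiber $K$, so it is a fractional ideal:
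\begin{equation}\label{eq:disc}
(\pi^!\omega^\bullet)_y=\{c\in K\mid v(c)+a_v\ge0\}.
\end{equation}
The integer $a_v$ is the \emph{discrepancy} of $v$. It is independent of $Y$, since any two such models are isomorphic near $y$. For normal $Y$ it is the coefficient of $K_Y-\pi^*K_R$ at $y$.
\end{definition}

The multiplier ideal is $\cJ=\{c\in R\mid v(c)+a_v\ge0\text{ for all }v\}$, and $R$ is klt if $a_v\geq0$ for all $v$. Following \cite{Fay25}, a prime $\p$ is a \emph{log canonical center} if $R_\p$ is log canonical but $(R_\p,\varepsilon\operatorname{div}f)$ is not, for every nonzero $f\in\p$ and every small $\varepsilon>0$. In that case, for every such $f$ and every $\varepsilon>0$, some $v$ with center contained in $\p$ satisfies
\begin{equation}\label{eq:lcc}
0\le 1+a_v<\varepsilon\,v(f).
\end{equation}

\begin{proposition}\label{prop:ineq}
Let $(B,\phi)$ be a pair in which $B$ has roots, $v$ a divisorial valuation, and $f\in R$ a nonzero element with $v(f)>0$. Then for every $q$,
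\[
v\bigl(\phi(f^{1/q})\bigr)+a_v\ \ge\ \left\lfloor \frac{v(f)}{pq}\right\rfloor.
\]
\end{proposition}

\begin{proof}
Put $n=pq$ and choose $u\in K$ with $v(u)=-\lfloor v(f)/n\rfloor$, so that $fu^n\in V$. Write $V$ as a localization of $R[u_1,\dots,u_s]$, and let $0\ne h\in R$ be a common denominator of $u,u_1,\dots,u_s$. The ideal $I=\{r\in R\mid v(r)\ge v(h)\}$ contains $h$, the $hu_i$, and a power of $f$.

Let $S=R[t]/(t^n-f)$, mapped to $B$ by $t\mapsto f^{1/n}$. With $w$ a variable of degree one, consider
\[
Y'=\Proj S[Iw,\ thu\,w]\ \xrightarrow{\ \nu\ }\ Y=\Proj R[Iw,\ f(hu)^nw^n]\ \xrightarrow{\ \pi\ }\ \Spec R.
\]
Here $Y'$ is the blowup of $IS+(thu)$. The map $\nu$ is finite, because the $n$-th powers of $t$ and $thu\,w$ lie in the smaller graded ring. The map $\pi$ is projective and is an isomorphism where $h$ is invertible. The chart $D_+(hw)$ of $Y$ has coordinate ring $R[I/h,fu^n]$, which lies between $R[u_1,\dots,u_s]$ and $V$. So this chart contains a point $y$ with local ring $V$. The coherent sheaf $\cF=\nu_*\cO_{Y'}$ has generic stalk $S\otimes_RK$, and $tu\in\cF_y$.

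Apply Proposition \ref{prop:blowup} to $Y'$ with $z=t^{p-1}$. It shows that
\[
\lambda\colon S\to R,\qquad\lambda(s)=\phi(t^{p-1}s),
\]
factors through $\RG(Y',\cO_{Y'})=\RG(Y,\cF)$. Compose with $R\to\omega^\bullet$. Grothendieck duality \cite{Har66} turns the resulting map $\RG(Y,\cF)\to\omega^\bullet$ into a map $\cF\to\pi^!\omega^\bullet$, whose generic stalk is $\lambda\otimes K$. Taking stalks at $y$, we find that
\[
(\lambda\otimes K)(tu)=u\,\phi(f^{1/q})
\]
lies in the fractional ideal \eqref{eq:disc}. This is the stated inequality.
\end{proof}

\begin{theorem}\label{thm:B}
The following ideals are universally compatible:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the multiplier ideal $\cJ$;
\item every log canonical center $\p$;
\item the center of every $v$ with $a_v\le-1$.
\end{enumerate}
In particular, Theorem B holds.
\end{theorem}

\begin{proof}
We check the condition of Lemma \ref{lem:roots}(b). Let $f$ be a nonzero element of the ideal in question, and put $c=\phi(f^{1/q})$.

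(a) If $v(f)=0$, then $a_v\ge0$ because $f\in\cJ$, so $v(c)+a_v\ge0$. If $v(f)>0$, the same inequality follows from Proposition \ref{prop:ineq}. Hence $c\in\cJ$.

(b) Take $v$ as in \eqref{eq:lcc} with $\varepsilon=1/pq$. Then $v(f)>0$, and Proposition \ref{prop:ineq} gives $v(c)+a_v\ge1+a_v$. So $c$ lies in the center of $v$, hence in $\p$.

(c) Here Proposition \ref{prop:ineq} gives $v(c)\ge-a_v\ge1$.

If $R$ is not klt, then (c) provides a nontrivial universally compatible ideal.
\end{proof}

\section{Normality}

In this section, $R$ is again any complete local ring as in the introduction, and we apply Proposition \ref{prop:blowup} to the blowup of the conductor. By the normalization $R^N$ we mean that of $R_{\mathrm{red}}$. The conductor is the annihilator of the cokernel of $R\to R^N$.

\begin{proposition}\label{prop:conductor}
Let $\fa\subsetneq R$ be a universally compatible radical ideal, and let $\fc\subset R$ be the preimage of the conductor of $R/\fa$. Then $\fc$ is universally compatible and strictly contains $\fa$.
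\end{proposition}

\begin{proof}
A pair $(B,\phi)$ over $R$ induces a pair $(\bar B,\bar\phi)$ over $R/\fa$, where $\bar B=B/\fa_B$. By (P1), $\fc_B$ maps into $(\fc/\fa)_{\bar B}$. So we may assume that $R$ is reduced and $\fa=0$. Since $R$ is complete, $R^N$ is a finite $R$-module, and $\fc$ contains a nonzerodivisor $h$.

Let $Y$ be the blowup of $\fc=(f_1,\dots,f_r)$. For $s\in R^N$ we have $sf_i\in\fc$, and the fractions $(sf_i)/f_i\in R[\fc/f_i]$ glue to a function on $Y$. Hence $R\to\RG(Y,\cO_Y)$ factors through $R^N$.

Now let $(B,\phi)$ be a pair in which $B$ has roots, let $f\in\fc$, and put $c=\phi(f^{1/q})$. Proposition \ref{prop:blowup} with $z=f^{1/q}$ yields an $R$-linear map $\lambda\colon R^N\to R$ with $\lambda(1)=c$. For $s\in R^N$ we have $h\lambda(s)=\lambda(hs)=hsc$, so $sc=\lambda(s)\in R$. Thus $c\in\fc$, and Lemma \ref{lem:roots}(b) applies.
\end{proof}

\begin{corollary}\label{cor:C}
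Theorem C holds.
\end{corollary}

\begin{proof}
The nilradical $\fa$ of $R$ is universally compatible, because every perfectoid $B$ is reduced and so $\fa_B=0$. Apply Proposition \ref{prop:conductor}. If there is no nontrivial compatible ideal, then $\fa=0$ and $\fc=R$, which means that $R$ is normal.
\end{proof}

\section{The splitting prime}\label{sec:beta}

In this section, $k$ is perfect. We fix $A$ and write $B=\RA$ and $H=\Hom_R(B,R)$.

\begin{definition}[{\cite[Section 6.2]{Fay25}}]\label{def:beta}
For $\phi\in H$, put $\beta_0(\phi)=\m$ and $\beta_i(\phi)=\{r\in R\mid T_\phi(rR)\subset\beta_{i-1}(\phi)\}$ for $i>0$. Then set
\[
\beta(\phi)=\bigcap_{i>0}\beta_i(\phi),\qquad\beta(R)=\bigcap_{\phi\in H}\beta(\phi).
\]
\end{definition}

By Lemma \ref{lem:rules}(b) and induction, $\beta_i(\phi)$ is the largest ideal that the iterate $T_\phi^i$ carries into $\m$. Therefore
\begin{equation}\label{eq:beta}
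\fa\subset\beta(R)\quad\Longleftrightarrow\quad T_\phi^i(\fa)\ne R\ \text{ for all }\phi\in H\text{ and all }i>0.
\end{equation}

We need two lemmas. The first says that compatibility can be tested on $B$ alone.

\begin{lemma}[{cf.\ \cite[Section 2.3]{Fay25}}]\label{lem:oneB}
An ideal $\fa$ that is $\phi$-compatible for all $\phi\in H$ is universally compatible.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:roots}(a), it suffices to consider a pair $(C,\psi)$ in which $C$ has roots. As $k$ is perfect, roots of $p,x_1,\dots,x_n$ in $C$ define an $A$-algebra map $A_\infty\to C$, and hence an $R$-algebra map $B\to C$. The ring $(C/\fa_BC)^{\wedge p}$ is perfectoid by (P2), so $T_\psi(\fa)\subset\psi(\fa_BC)$ by Lemma \ref{lem:rules}(a). Finally $\psi(\fa_BC)\subset\fa$, because $b\mapsto\psi(bc)$ belongs to $H$ for each $c\in C$.
\end{proof}

The second says that, up to radical, one map does the work of all of them.

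\begin{lemma}\label{lem:onemap}
Let $I\subset B$ be an ideal such that $\ft=\sum_{\psi\in H}\psi(I)$ lies in $\m$. Given $\phi\in H$ and a finite set $F\subset B$, there is $\phi'\in H$ that agrees with $\phi$ on $F$ and satisfies $\ft\subset\sqrt{\phi'(I)}$.
\end{lemma}

\begin{proof}
Among the maps agreeing with $\phi$ on $F$, choose $\phi'$ with $\phi'(I)$ maximal. Let $F'$ be the union of $F$ with a finite subset of $I$ whose image generates $\phi'(I)$, and let $H_0\subset H$ consist of the maps vanishing on $F'$. For $\psi\in H_0$ we have $(\phi'+\psi)(I)\supset\phi'(I)$. Maximality forces equality, so $\psi(I)\subset\phi'(I)$. The module $H/H_0$ embeds in $R^{F'}$, so it is generated by finitely many maps $\psi_1,\dots,\psi_s$.

Let $\p\neq\m$ be a prime containing $\phi'(I)$. We must show that $\ft\subset\p$, or equivalently that the image $N$ of
\[
(\psi_1,\dots,\psi_s)\colon I\longrightarrow(R/\p)^s
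\]
is zero. The kernel of this map is $\{z\in I\mid\psi(z)\in\p\text{ for all }\psi\in H\}$, which is an ideal of $B$. So $N$ is a $B$-module, and it is finite over $R$.

The ideal $\n=\sqrt{\m B}$ equals its square, because Frobenius is surjective on $B/p$ and $p$ is a unit times a $p$-th power in $B$. The image of $B$ in $\End_R(N)$ is a finite $R$-algebra. In it, $\n$ becomes a finitely generated idempotent ideal inside the Jacobson radical, and so becomes zero by Nakayama's lemma. Hence $\m N=0$. Since $N\subset(R/\p)^s$ and $\p\ne\m$, we get $N=0$.
\end{proof}

\begin{theorem}\label{thm:D}
The ideal $\beta=\beta(R)$ is universally compatible, and Theorem D holds.
\end{theorem}

\begin{proof}
Put $\ft=\sum_{\psi\in H}T_\psi(\beta)$, which lies in $\m$ by \eqref{eq:beta}. By Lemma \ref{lem:oneB}, the first claim will follow from $\ft\subset\beta$. Suppose this fails, so that $T_\phi^n(\ft)=R$ for some $\phi\in H$ and $n>0$. For $1\le i\le n$, choose finitely many elements of $(T_\phi^{i-1}(\ft))_B$ whose images under $\phi$ generate $T_\phi^i(\ft)$, and let $F$ be the set of all of them. If $\phi'$ agrees with $\phi$ on $F$, then $T^i_{\phi'}(\ft)\supset T^i_\phi(\ft)$ for $i\leq n$ by induction, and so $T^n_{\phi'}(\ft)=R$.

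By Lemma \ref{lem:onemap} with $I=\beta_B$, we can choose such a $\phi'$ with $\ft\subset\sqrt{T_{\phi'}(\beta)}$. Lemma \ref{lem:rules}(c) then gives $T_{\phi'}(\ft)\subset T_{\phi'}^2(\beta)$. Hence $T_{\phi'}^{n+1}(\beta)=R$, contradicting \eqref{eq:beta}. So $\beta$ is universally compatible.

By \eqref{eq:beta}, $\beta\ne R$ if and only if some $\phi\in H$ is surjective. This happens if and only if $R\to B$ splits, which by (M) is equivalent to perfectoid purity. Suppose that this is the case. By \eqref{eq:beta} again, $\beta$ contains every proper uniformly perfectoid compatible ideal. Its minimal primes are among these by Corollary \ref{cor:closure}, so $\beta$ is prime and is the largest center of perfectoid purity. Finally, the preimage of the conductor of $R/\beta$ is compatible and strictly contains $\beta$ by Proposition \ref{prop:conductor}. It therefore equals $R$, and $R/\beta$ is normal.
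\end{proof}

\end{document}
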